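\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\DeclareMathOperator{\GED}{gEDdeg}
\DeclareMathOperator{\VD}{Vdeg}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\reg}{reg}

\title{Voronoi degree of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

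\begin{document}

\begin{abstract}
The Voronoi degree of a variety measures the algebraic complexity of the boundary of its Voronoi cells. It is known for curves, surfaces and cones over curves. Cifuentes, Ranestad, Sturmfels and Weinstein conjectured its value for generic hypersurfaces and for generic hypersurface cones in every dimension. We prove both conjectured formulas. They follow from a formula in terms of polar degrees which holds for every variety in general position, whatever its dimension, codimension and singularities. The proof computes the vanishing cycles of a pencil of tangent spheres.
\end{abstract}

\maketitle

\section{Introduction}

The Voronoi cell of a point $y$ on a real algebraic variety consists of the points of $\rr^n$ that have $y$ as a nearest point on the variety. If $y$ is smooth, this cell is a convex subset of the normal space at $y$. The Voronoi degree measures the algebraic complexity of its boundary. We write $\langle u,v\rangle=\sum_i u_iv_i$ and $q(u)=\langle u,u\rangle$ on $\cc^n$.

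\begin{definition}\label{def}
Let $X\subset\cc^n$ be an irreducible closed subvariety. For $y\in X_{\reg}$, let $N_y=y+(T_yX)^\perp$ be the normal space. A point $u\in N_y$ is a {\it Voronoi point} if there is an $x\in X_{\reg}\setminus\{y\}$ with
\[
u\in N_x \quad\text{and}\quad q(u-x)=q(u-y).
\]
Thus the sphere with center $u$ through $y$ has a second point of contact with $X$. The {\it Voronoi hypersurface} $V_y\subset N_y$ is the codimension one part of the closure of the set of Voronoi points. The {\it Voronoi degree} $\VD(X)$ is the degree of $V_y$ for general $y$.
\end{definition}

For a projective variety $X\subset\pp^n$, we let $\VD(X)$ be the Voronoi degree of its part in the chart $\cc^n=\{x_0\neq0\}$. A statement holds for $X$ {\it in general position} if it holds for $gX$, where $g\in\GL_{n+1}$ is general.

The Voronoi degree was introduced by Cifuentes, Ranestad, Sturmfels and Weinstein \cite{CRSW}; see also \cite[Chapter 8]{BKS}. They define it through the Zariski closure of the boundary of the real cell, taken over the field of definition. They compute it as the degree of the {\it Voronoi ideal}, obtained by eliminating $x$ from the above equations. Their computations led to the following conjecture, in which $((d-1)^{n-1}-1)/(d-2)$ means $n-1$ when $d=2$.

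\begin{conjecture}[{\cite[Conjecture 2.5]{CRSW}}]\label{conj}
The Voronoi degree of a generic hypersurface of degree $d$ in $n$-space is
\begin{equation}\label{c1}
(d-1)^n+3(d-1)^{n-1}+\frac{4}{d-2}\big((d-1)^{n-1}-1\big)-3n.
\end{equation}
For the cone defined by a generic homogeneous polynomial of degree $d$, it is
\begin{equation}\label{c2}
2(d-1)^{n-1}+\frac{4}{d-2}\big((d-1)^{n-1}-1\big)-3n+2.
\end{equation}
\end{conjecture}

Formulas for curves, smooth surfaces and cones over smooth curves are proved in \cite[Section 6]{CRSW}, and they give the conjecture for $n\leq3$. To our knowledge it has remained open for $n\geq4$.

\medskip

In this paper we compute the Voronoi degree of an arbitrary variety in general position. The answer involves the following projective invariants.

\begin{notation}\label{not}
Let $X\subset\pp^n$ be an irreducible variety of dimension $m$ which is not a linear space, and let $X^\vee$ be its dual variety. Put
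\[
\kappa=n-1-\dim X^\vee,\qquad r=m-\kappa .
\]
So $\kappa$ is the dual defect of $X$, and $r\geq1$. Let $\delta_0,\dots,\delta_m$ be the polar degrees of $X$, indexed so that $\delta_m=\deg X$. Then $\delta_0=\deg X^\vee$ if $\kappa=0$, and $\delta_0=0$ otherwise. By \cite[Theorem 5.4]{DHOST}, the generic Euclidean distance degree of $X$ is $\GED(X)=\delta_0+\dots+\delta_m$.
\end{notation}

\begin{theorem}[\textnormal{Main Result}]\label{main}
Under Notation \ref{not}, let $X$ be in general position. Then
\begin{equation}\label{eq-main}
\VD(X)=
\begin{cases}
2\GED(X)-\deg X^\vee-3m-1 & \text{if } \kappa=0,\\
2\GED(X)-3r-2 & \text{if } \kappa>0.
\end{cases}
\end{equation}
Moreover, the sphere through $y$ centered at a general point of $V_y$ has exactly one further point of contact with $X_{\reg}$, and this contact is nondegenerate.
\end{theorem}

\begin{remark}
The singularities of $X$ are arbitrary. Definition \ref{def} only counts contact at smooth points, so it leaves out the walls that singular points may add to a real Voronoi cell. There are no such walls for the varieties of Conjecture \ref{conj}. For these, Definition \ref{def} agrees with both descriptions in \cite{CRSW}; see Corollary \ref{cor-conj} and Proposition \ref{real}.
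\end{remark}

The closure of an affine cone has positive dual defect, so the second case of \eqref{eq-main} gives the following.

\begin{corollary}[\textnormal{Cones}]\label{cor-cone}
Let $Y\subset\pp^{n-1}$ be an irreducible nonlinear variety in general position, with affine cone $C(Y)\subset\cc^n$. Then
\[
\VD(C(Y))=2\GED(Y)-3\big(\dim Y+\dim Y^\vee-n+2\big)-2 .
\]
In particular, the cones over $Y$ and over $Y^\vee$, each in general position, have the same Voronoi degree.
\end{corollary}

The two cases of \eqref{eq-main} then account for the two conjectured formulas.

\begin{corollary}[\textnormal{Generic hypersurfaces}]\label{cor-conj}
Conjecture \ref{conj} holds for all $n\geq2$ and $d\geq2$. In both cases the Voronoi ideal at a general point is radical, of the conjectured degree.
\end{corollary}

For smooth varieties, the result can be written in terms of Chern classes.

\begin{corollary}[\textnormal{Smooth varieties}]\label{cor-smooth}
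If $X$ is smooth and in general position, and $X^\vee$ is a hypersurface, then
\[
\VD(X)=\sum_{i=0}^m(-1)^i\big(2^{m-i+2}-(m-i)-3\big)\deg c_i(X)-3m-1 .
\]
If $\kappa>0$, the same formula holds with $3m+1$ replaced by $3r+2$.
\end{corollary}

As in the low-dimensional proofs of \cite{CRSW}, we start from the pencil of spheres centered on a line in $N_y$, and count its singular members by an Euler characteristic. The evaluation of this Euler characteristic follows the idea that Maxim, Rodriguez and Wang used for the defect of the Euclidean distance degree \cite{MRW}, and later extended to singular varieties \cite{MRWs}: a special quadric is joined to a general one by a pencil, and the difference is read off from vanishing cycles. Here every sphere in the pencil is tangent to $X$ at $y$, and the member at infinity contains a hyperplane that is tangent along a linear space. We obtain three corrections to the generic count. The focal points contribute $r$ (Theorem \ref{top}), the tangent sphere contributes $2r$ (Lemma \ref{quadric}), and the tangent hyperplane contributes $1$ or $2$ (Lemma \ref{hyperplane}).

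\section{Computation of the Voronoi degree via vanishing cycles}

We write $\chi(\beta;A)$ for the additive Euler characteristic of a set $A$, weighted by a constructible function $\beta$. For $\beta$ on $\pp^n$, put $\chi_j(\beta)=\chi(\beta;\Lambda_j)$, where $\Lambda_j$ is a general linear subspace of codimension $j$ (empty for $j>n$). The local Euler obstruction of a variety $Y$ is denoted by $\Eu_Y$ and is extended by zero.

We use three known results about an irreducible variety $Y\subsetneq\pp^n$.

\begin{itemize}
\item[(A)] (\cite[Theorem 1.3]{MRWp}, \cite[Theorem 5.4]{DHOST}.) For a general hyperplane $H$ and a general quadric $Q'$,
\[
(-1)^{\dim Y}\chi\big(\Eu_Y;\pp^n\setminus(H\cup Q')\big)=\sum_j\delta_j(Y).
\]
\item[(B)] (Ernstr\"om \cite{Er}.) For every hyperplane $T$,
\[
\chi(\Eu_Y;T)=\chi_1(\Eu_Y)+(-1)^{\dim Y+n-1-\dim Y^\vee}\Eu_{Y^\vee}(T).
\]
\item[(C)] (\cite{BMPS}, \cite{STV}.) Let $h$ be a holomorphic function with an isolated stratified critical point at $x\in Y$, and with Milnor fiber $F$. Then
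\[
\chi(\Eu_Y;F)-\Eu_Y(x)=(-1)^{\dim Y-1}\nu,
\]
where $\nu$ is the number of critical points on $Y_{\reg}$, near $x$, of a small general linear perturbation of $h$. In particular, $\nu=0$ if $d_xh$ is not a limit of covectors conormal to $Y_{\reg}$.
\end{itemize}

\begin{lemma}\label{sections}
For a constructible function $\beta$ supported on a proper subvariety of $\pp^n$, put
\[
\Delta_j(\beta)=(-1)^j\big(\chi_j(\beta)-2\chi_{j+1}(\beta)+\chi_{j+2}(\beta)\big).
\]
Then $\Delta_j(\Eu_Y)=(-1)^{\dim Y}\delta_j(Y)$. Moreover, for general $H$ and $Q'$,
\[
\chi\big(\beta;\pp^n\setminus(H\cup Q')\big)=\sum_{j\geq0}\Delta_j(\beta).
\]
\end{lemma}

\begin{proof}
The first formula is well known. Integrating (B) over a general pencil of hyperplanes gives $\chi_0+\chi_2=2\chi_1+(-1)^{\dim Y}\delta_0(Y)$ for $\Eu_Y$. Apply this to $Y\cap\Lambda_j$, whose Euler obstruction is the restriction of $\Eu_Y$, and for which $\delta_0(Y\cap\Lambda_j)=\delta_j(Y)$. The second formula now follows from (A), since both sides are linear in $\beta$ and the functions $\Eu_Y$ span.
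\end{proof}

We use the same letter for a quadric and for its equation. A quadric is called transversal to a stratum if its equation, restricted to the stratum, has nonzero differential at each of its zeros. The next lemma is the form of the vanishing cycle comparison of \cite{MRW} that we need. It allows the singular points to lie in the base locus.

\begin{lemma}\label{pencil}
Let $\beta$ be constructible for a Whitney stratification of a projective variety $X$, and let $Q_t$ be a pencil of quadrics. Suppose that $Q_{t_0}$ is transversal to the strata outside a finite set $\Sigma\subset X\cap Q_{t_0}$. Let $B_x$ be sufficiently small closed balls around the points $x\in\Sigma$. Then, for $t$ close to $t_0$,
\[
\chi(\beta;Q_t)-\chi(\beta;Q_{t_0})=\sum_{x\in\Sigma}\big(\chi(\beta;Q_t\cap B_x)-\beta(x)\big).
\]
\end{lemma}

\begin{proof}
Choose the balls so that their boundaries are transversal to the strata of $X\cap Q_{t_0}$, and so that $X\cap Q_{t_0}\cap B_x$ is a stratified cone with vertex $x$. Then $\chi(\beta;Q_{t_0}\cap B_x)=\beta(x)$. Remove the interiors of the balls from $X$. On the remaining compact set, $Q_t$ is transversal to all strata, including the boundary strata, for $t$ near $t_0$. By Thom's first isotopy lemma, the contribution of this set does not depend on $t$.
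\end{proof}

\medskip

From now on $X$ is as in Notation \ref{not}. We first describe the pencil of spheres. Let $\mathscr P$ be the irreducible variety of quadruples $(g,y,\nu_0,\nu_1)$, where $g\in\GL_{n+1}$, the point $y$ is a smooth point of $gX\cap\cc^n$, and $\nu_0,\nu_1$ are normal vectors at $y$. The sphere through $y$ with center $y+\nu_0+t\nu_1$ has equation
\[
\big(q(x-y)-2\langle\nu_0,x-y\rangle\big)-t\cdot2\langle\nu_1,x-y\rangle=0 .
\]
After homogenizing and pulling back by $g$, this becomes a pencil
\[
Q_t=Q-t\,x_0\ell
\]
on the fixed variety $X$. Here $x_0$ now denotes the pulled back equation of the hyperplane at infinity. The linear form $\ell$ vanishes on the embedded tangent space at $y$. The form $Q$ lies in the space $\Gamma_y$ of quadratic forms whose restriction to $X$ vanishes to second order at $y$.

Let $\mathscr Q$ be the variety of all such quadruples $(y,\ell,x_0,Q)$, with $x_0$ an arbitrary linear form. It is a vector bundle over $X_{\reg}$. The map $\mathscr P\to\mathscr Q$ is dominant. Indeed, suppose that $x_0(y)\neq0$ and that $Q$ is nondegenerate on $\{x_0=0\}$. Complete $x_0$ to coordinates in which $Q\equiv x_1^2+\dots+x_n^2$ modulo $x_0$. Then $Q$ is a sphere tangent to $X$ at $y$, so the quadruple is in the image.

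We may therefore choose first $(y,\ell)$, then $x_0$, and then $Q\in\Gamma_y$, each of them general. The number $\VD(X)$ in general position is the number of $t\in\cc$ for which $Q_t$ is tangent to $X_{\reg}\cap\{x_0\neq0\}$ at a point other than $y$. Put
\[
T=\{\ell=0\},\qquad H=\{x_0=0\},\qquad U=X\setminus(T\cup H),\qquad f=\frac{Q}{x_0\ell}\colon U\to\cc .
\]
Fix a Whitney stratification of $X$ in which $U_{\reg}$ and $\{y\}$ are strata, and $X\cap T$ and $X\cap H$ are unions of strata. In local computations we set $x_0=1$.

The hyperplane $T$ is a general point of $X^\vee$. By biduality it is tangent to $X$ along a linear space $L$ of dimension $\kappa$, and $y$ is a general point of $L$. By Katz's dimension formula, the Hessian of $\ell|_X$ at $y$ has rank $r=m-\kappa$; see \cite[Chapter 1]{GKZ}. The Morse--Bott lemma therefore gives local coordinates on $(X,y)$ in which $\ell|_X$ is a quadratic form of rank $r$.

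\begin{lemma}\label{generic}
For general $Q\in\Gamma_y$ the following hold.
\begin{enumerate}
\item[(i)] $Q$ is transversal to all strata other than $\{y\}$.
\item[(ii)] There are local coordinates $z_1,\dots,z_m$ on $(X,y)$, and distinct nonzero numbers $\lambda_1,\dots,\lambda_r$, such that
\[
\ell|_X=\sum_{i=1}^r\lambda_iz_i^2,\qquad Q|_X=\sum_{i=1}^mz_i^2+O(|z|^3).
\]
The Milnor number of $Q_t|_X$ at $y$ is $2$ for the $r$ values $t=1/\lambda_i$, and is $1$ for all other $t\in\cc$.
\item[(iii)] The function $f$ has finitely many stratified critical points. At those in the singular locus of $X$, its differential is not a limit of covectors conormal to $X_{\reg}$.
\item[(iv)] The critical points of $f$ on $U_{\reg}$ are nondegenerate and have distinct critical values.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\Gamma_y$ contains all quadrics singular at $y$, and all products $a\ell$ with $a$ a linear form. The former have no common zero other than $y$, so (i) follows from Bertini's theorem.

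Adding a quadric singular at $y$ changes the Hessian of $Q|_X$ at $y$ by an arbitrary quadratic form. A linear change of the Morse--Bott coordinates thus gives the normal forms in (ii). The Hessian of $Q_t|_X$ is degenerate only for $t=1/\lambda_i$, and its kernel is then the $z_i$-axis. Adding $a\ell$ to $Q$, with $a(y)=0$, does not change the Hessians, and it adds $\lambda_i\,\partial a/\partial z_i(y)$ to the coefficient of $z_i^3$. So this coefficient is nonzero for general $Q$, and the singularity has type $A_2$.

Adding $a\ell$ to $Q$ adds the arbitrary affine function $a$ to $f$. For a stratum $S\subset U$, consider the map
\[
T^*_S\cc^n\to(\cc^n)^*,\qquad (x,\xi)\mapsto\xi-d_xf,
\]
between smooth varieties of dimension $n$. Its fiber over $da$ is the critical locus of $(f+a)|_S$. For general $a$, this fiber is finite and reduced. The limits of conormal covectors over the singular locus of $X$ form a variety of dimension less than $n$, so its image misses a general $da$. This proves (iii) and the first part of (iv).

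Finally, follow a nondegenerate critical point $x(a)$ as $a$ varies. The derivative of its critical value with respect to the linear part of $a$ is $x(a)$ itself. Hence the critical values of two different critical points do not agree identically.
\end{proof}

We can now express the Voronoi degree as an Euler characteristic.

\begin{theorem}\label{top}
With the above choices, the Voronoi points on the line $y+\nu_0+t\nu_1$ correspond bijectively to the critical points of $f$ on $U_{\reg}$, and
\begin{equation}\label{eq-top}
\VD(X)+r=(-1)^m\chi\big(\Eu_X;\pp^n\setminus(T\cup H\cup Q)\big).
\end{equation}
\end{theorem}

\begin{proof}
On a stratum contained in $T\cup H$, every $Q_t$ restricts to $Q$. By Lemma \ref{generic}(i), $Q_t$ is therefore transversal to all such strata except $\{y\}$. In particular, no second point of contact lies on $T$. On $U$ we have $Q_t=x_0\ell\,(f-t)$, so transversality fails exactly at the stratified critical points of $f$ with value $t$. The first claim now follows from Lemma \ref{generic}(iv).

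Put $E(t)=\chi(\Eu_X;Q_t)$, and let $E$ be the value of this function at a general $t$. We compute $E-E(t_0)$ by Lemma \ref{pencil}. By (C) and Lemma \ref{generic}, a critical point of $f$ with value $t_0$ contributes $(-1)^{m-1}$ if it lies in $U_{\reg}$, and $0$ otherwise.

It remains to find the contribution of $y$. Let $\mu(t_0)$ be the Milnor number of $Q_{t_0}|_X$ at $y$. For $t\neq t_0$ close to $t_0$, the only singularity of the hypersurface $X\cap Q_t\cap B_y$ is a node at $y$. Smoothing this node gives the Milnor fiber of $Q_{t_0}|_X$. Hence
\[
\chi(X\cap Q_t\cap B_y)=1+(-1)^{m-1}\big(\mu(t_0)-1\big),
\]
and $y$ contributes $(-1)^{m-1}(\mu(t_0)-1)$. Summing over $t_0$ and using Lemma \ref{generic}(ii), we get
\[
\sum_{t_0\in\cc}\big(E(t_0)-E\big)=(-1)^m\big(\VD(X)+r\big).
\]
The term with $t_0=0$ vanishes, by Lemma \ref{generic}(i) and (ii).

Now integrate $\Eu_X$ along the map $f\colon U\setminus Q\to\cc^*$. The fiber over $t$ is $X\cap Q_t$ with the base locus of the pencil removed. The base locus does not depend on $t$, and $\chi(\cc^*)=0$. Therefore $\chi(\Eu_X;U\setminus Q)=\sum_{t_0\neq0}(E(t_0)-E)$, which proves \eqref{eq-top}.
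\end{proof}

Next we replace the tangent sphere $Q$ by a general quadric.

\begin{lemma}\label{quadric}
For a general quadric $Q'$,
\[
\chi\big(\Eu_X;\pp^n\setminus(T\cup H\cup Q)\big)=\chi\big(\Eu_X;\pp^n\setminus(T\cup H\cup Q')\big)-(-1)^m\,2r .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{pencil} to $\beta=\Eu_X\cdot1_U$ and the pencil $Q-tQ'$ at $t_0=0$. Here $\Sigma=\{y\}$ and $\beta(y)=0$. All but finitely many members of this pencil are general quadrics. So
\[
\chi(\beta;Q')-\chi(\beta;Q)=\chi(F\setminus T),
\]
where $F$ is the Milnor fiber at $y$ of the function $h=Q/Q'$ on $X$. We must show that $\chi(F\setminus T)=(-1)^{m-1}2r$.

We follow A'Campo's method \cite{AC}. Use the coordinates of Lemma \ref{generic}(ii), and put $h_2=\sum_{i\leq m}z_i^2$ and $\ell_2=\sum_{i\leq r}\lambda_iz_i^2$. Blow up $y$ in $X$, with exceptional divisor $\pp^{m-1}$. Near a point $p$ of this divisor there are coordinates $(s,w)$, with $w$ a chart on $\pp^{m-1}$, in which
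\[
\ell=s^2\,\ell_2(w),\qquad h=\text{const}\cdot s^2\big(h_2(w)+O(s)\big).
\]
Nearby cycles commute with proper pushforward. So $\chi(F\setminus T)$ is the integral over $p\in\pp^{m-1}$ of the Euler characteristic of the local Milnor fiber of $h$ at $p$, with $\{\ell_2=0\}$ removed.

If $h_2(p)\neq0$, the local Milnor fiber consists of two copies of a ball in the $w$-chart. The integrand is $2$ when $\ell_2(p)\neq0$, and $0$ otherwise.

Suppose that $h_2(p)=0$. The quadric $\{h_2=0\}$ is transversal both to the vertex of the quadric $\{\ell_2=0\}$ and to the rest of that quadric. So we can choose local coordinates $(s,w_1,w')$ in which $h=s^2w_1$ and $\{\ell_2=0\}$ is defined by a function of $w'$ alone. The set in question is then a product with an annulus, and the integrand is $0$.

It follows that $\chi(F\setminus T)=2\,\chi(\pp^{m-1}\setminus\{h_2\ell_2=0\})$. Map the latter set to $\cc^*$ by $\ell_2/h_2$. The fiber over $\lambda$ is the quadric $\{\ell_2=\lambda h_2\}$ minus a fixed base locus. This quadric has corank one if $\lambda$ is one of the $r$ numbers $\lambda_i$, and is smooth otherwise. In $\pp^{m-1}$, the Euler characteristic of a quadric of corank one exceeds that of a smooth quadric by $(-1)^{m-1}$. Since $\chi(\cc^*)=0$, we get $\chi(\pp^{m-1}\setminus\{h_2\ell_2=0\})=(-1)^{m-1}r$.
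\end{proof}

The last step deals with the tangent hyperplane $T$. The contact locus $L$ may meet the singular locus of $X$, so we use (B) in place of a local computation.

\begin{lemma}\label{hyperplane}
Let $\varepsilon=1$ if $\kappa=0$, and $\varepsilon=2$ if $\kappa>0$. Then
\[
(-1)^m\chi\big(\Eu_X;\pp^n\setminus(T\cup H\cup Q')\big)=\delta_0+2(\delta_1+\dots+\delta_m)-\varepsilon .
\]
\end{lemma}

\begin{proof}
Put $\theta_j=1$ for $j\leq\kappa$, and $\theta_j=0$ for $j>\kappa$. We claim that
\begin{equation}\label{eq-T}
\chi(\Eu_X;T\cap\Lambda_j)=\chi_{j+1}(\Eu_X)+(-1)^r\theta_j .
\end{equation}
Both sides vanish for $j>m$, so let $j\leq m$. The pair $(T,\Lambda_j)$ is general. The hyperplane $T\cap\Lambda_j$ of $\Lambda_j$ is the image of the general point $T\in X^\vee$ under a general linear projection $\pi$ to the dual space of $\Lambda_j$, which has dimension $n-j$.

If $j>\kappa$, then $\dim X^\vee\geq n-j$, so $\pi|_{X^\vee}$ is dominant. Thus $T\cap\Lambda_j$ is a general hyperplane of $\Lambda_j$, and \eqref{eq-T} holds.

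Let $j\leq\kappa$. Then $j<m$, so $Y=X\cap\Lambda_j$ is irreducible. Since $\Lambda_j$ is transversal to $X_{\reg}$, we have $Y^\vee\subset\pi(X^\vee)$. Conversely, $\Lambda_j$ meets the contact locus $L$ at a smooth point of $X$, so $\pi(T)\in Y^\vee$. Hence $Y^\vee=\pi(X^\vee)$. This variety has dimension $n-1-\kappa$, and $\pi(T)$ is a general point of it, so $\Eu_{Y^\vee}(\pi(T))=1$. Formula (B) for $Y\subset\Lambda_j$ has the sign $(-1)^{(m-j)+(\kappa-j)}=(-1)^r$. This proves \eqref{eq-T}.

Now let $\beta=\Eu_X\cdot1_{\pp^n\setminus T}$. By \eqref{eq-T},
\[
\chi_j(\beta)=\chi_j(\Eu_X)-\chi_{j+1}(\Eu_X)-(-1)^r\theta_j .
\]
With $\delta_j=0$ for $j>m$, the first part of Lemma \ref{sections} gives
\[
(-1)^m\Delta_j(\beta)=\delta_j+\delta_{j+1}-(-1)^{\kappa-j}(\theta_j-2\theta_{j+1}+\theta_{j+2}).
\]
The subtracted term equals $1$ for $j=\kappa$ and for $j=\kappa-1$, and vanishes otherwise. Its sum over $j\geq0$ is $\varepsilon$. The second part of Lemma \ref{sections} completes the proof.
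\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{top} and Lemmas \ref{quadric} and \ref{hyperplane} give
\[
\VD(X)=\delta_0+2(\delta_1+\dots+\delta_m)-3r-\varepsilon=2\GED(X)-\delta_0-3r-\varepsilon,
\]
which is \eqref{eq-main}. The last assertion follows from Lemma \ref{generic}(iv) and the first claim of Theorem \ref{top}.
\end{proof}

\begin{remark}
The second points of contact along a line in $N_y$ are defined locally by $m+1$ equations in the $m+1$ unknowns $(x,t)$. Isolated solutions persist when the point of $\mathscr P$ is moved. So \eqref{eq-main} is an upper bound for the number of isolated solutions, for $X$ in any position and for any smooth point $y$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor-cone}]
Let $X\subset\pp^n$ be the closure of $C(Y)$. A general projective transform of $X$ is, up to a translation, the cone over a general projective transform of $Y$. Translations do not change the Voronoi degree, so Theorem \ref{main} applies. The variety $X^\vee$ is a copy of $Y^\vee$ inside a hyperplane. Hence $\kappa>0$, $\delta_0=0$, and $r=\dim Y+\dim Y^\vee-n+2$. A general hyperplane section of $X$ is a copy of $Y$, so $\delta_{j+1}(X)=\delta_j(Y)$ and $\GED(X)=\GED(Y)$. The last statement follows from $\GED(Y)=\GED(Y^\vee)$; see \cite[Theorem 5.4]{DHOST}.
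\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-conj}]
Put $b=d-1$ and $S=1+b+\dots+b^{n-2}$. Then $S=(b^{n-1}-1)/(d-2)$ and $dS=2S+b^{n-1}-1$.

A smooth hypersurface of degree $d\geq2$ in $\pp^n$ has $\kappa=0$ and $\delta_j=db^{n-1-j}$. In general position, its Voronoi degree is therefore
\[
2dS+db^{n-1}-3(n-1)-1=b^n+3b^{n-1}+4S-3n,
\]
which is \eqref{c1}. The set of smooth hypersurfaces with this Voronoi degree is constructible, and it is dense in every $\GL_{n+1}$-orbit. So it contains a generic hypersurface.

For $n\geq3$, a smooth hypersurface $Y\subset\pp^{n-1}$ of degree $d$ has $\GED(Y)=dS$. By Corollary \ref{cor-cone} and the same argument on orbits, the generic cone has Voronoi degree
\[
2dS-3(n-2)-2=2b^{n-1}+4S-3n+2,
\]
which is \eqref{c2}. For $n=2$ the cone is a union of $d$ lines. Each line that does not contain $y$ gives two simple Voronoi points, one on each angle bisector. The total $2d-2$ agrees with \eqref{c2}.

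The Voronoi ideal of \cite{CRSW} is formed from the equations of Definition \ref{def}, with the condition $u\in N_x$ written by minors, by saturating with respect to $x-y$ and eliminating $x$. The vertex $v$ of a cone gives no solution, because
\begin{equation}\label{eq-vertex}
q(u-v)=q(u-y)+q(y-v)\qquad\text{for all } u\in N_y,
\end{equation}
and $q(y-v)\neq0$ for general $y$. By the proof of Theorem \ref{top}, the saturated equations thus define the critical scheme of $f$ on $U_{\reg}$. By Lemma \ref{generic}(iv), this scheme is reduced and maps injectively to the line $N_y$. So the Voronoi ideal is radical, of degree $\VD(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-smooth}]
Substitute in \eqref{eq-main} the standard formulas (see \cite[Section 5]{DHOST})
\[
\GED(X)=\sum_i(-1)^i(2^{m+1-i}-1)\deg c_i(X),\qquad
\delta_0=\sum_i(-1)^i(m+1-i)\deg c_i(X).\qedhere
\]
\end{proof}

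\medskip

We end this section by comparing $V_y$ with the boundary of the real Voronoi cell. The following result applies to both families in Conjecture \ref{conj}, when the coefficients and the point $y$ are generic over $\mathbb Q$.

\begin{proposition}\label{real}
Let $n\geq3$, and let $X$ be defined over a subfield $K\subset\rr$. Let $g\in\GL_{n+1}(\rr)$ and a real point $y\in gX\cap\cc^n$ be such that $(g,g^{-1}y)$ lies on no proper $K$-subvariety of $\GL_{n+1}\times X$. Then the Voronoi hypersurface $V_y$ of $gX$, if nonempty, is irreducible over $K(g,y)$.

If moreover $X$ is smooth, or is a cone whose vertex is its only singular point, then $V_y$ is the Zariski closure over $K(g,y)$ of the boundary of the real Voronoi cell in $N_y(\rr)$.
\end{proposition}

\begin{proof}
Let $\mathscr W$ be the variety of tuples $(y,\ell,x_0,Q,x)$ in which $x$ is a critical point of $f$ on $U_{\reg}$. The forms $a\ell$ show that this linear condition on $Q$ has constant rank $m$. So $\mathscr W$ is a vector bundle over a smooth irreducible variety.

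The nonempty fibers of $\mathscr P\to\mathscr Q$ are torsors under $O_n(\cc)\ltimes\cc^n$. Their two components are distinguished by the sign of $\det g$, and $(\det g)^2$ is the discriminant $D$ of $Q$ on $\{x_0=0\}$. Hence $\mathscr P\times_{\mathscr Q}\mathscr W$ is irreducible, provided that $D$ is not the square of a function on $\mathscr W$.

To check this, take a point of $\mathscr W$ with $D\neq0$, and a linear form $a$ vanishing at $x$ and $y$. Replacing $Q$ by $Q+sa^2$ gives a line in $\mathscr W$. On this line $D$ has degree exactly one in $s$, unless $a$ is isotropic for the form dual to $Q|_{x_0=0}$. The forms $a$ fill a subspace of dimension $n-1$ in the $n$-dimensional space of linear forms on $\{x_0=0\}$. Since $n\geq3$, they are not all isotropic. So $D$ is not a square.

Send a point of $\mathscr P\times_{\mathscr Q}\mathscr W$ to $(g,y,u)$, where $u=y+\nu_0+f(x)\nu_1$. The closure of the image is irreducible and defined over $K$. By Theorem \ref{top}, its generic fiber over $(g,y)$ is $V_y$. This proves the first claim.

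Put $c=n-m$. The real Voronoi cell is a closed convex semialgebraic neighborhood of $y$ in $N_y(\rr)$. It is not all of $N_y(\rr)$, since the real points of $gX$ are Zariski dense and do not all lie in the tangent space at $y$. So its boundary has pure dimension $c-1$.

At a boundary point $u$, either $y$ is a degenerate minimum of the squared distance from $u$, or there is a second nearest point. A real singularity of type $A_2$ is not a local minimum. By Lemma \ref{generic}(ii), the first possibility therefore occurs only in dimension at most $c-2$. In the second case the other nearest point is smooth, by \eqref{eq-vertex} in the case of a cone, so $u$ is a Voronoi point. Thus a dense subset of the boundary lies in $V_y$, and hence so does the whole boundary. As it has dimension $c-1$, the second claim follows from the first.
\end{proof}

\section{Examples}

\begin{ex}[Quadrics]
A smooth quadric in $\pp^n$ has $\delta_0=\dots=\delta_{n-1}=2$, so Theorem \ref{main} gives
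\[
\VD(X)=4n-2-3(n-1)-1=n .
\]
These points can be seen directly for $X=\{\sum_ix_i^2/a_i=1\}$. The normal line at $y$ meets each of the $n$ coordinate hyperplanes in a Voronoi point, and the second point of contact is the mirror image of $y$. The theorem shows that there are no others when the $a_i$ are general. Some hypothesis on the position is needed, since for a sphere all these points coincide with the center.
\end{ex}

\begin{ex}[Low dimensions]
A curve of degree $d$ and class $d^\vee$, with any singularities, has $\VD(X)=2d+d^\vee-4$. If the curve has genus $\gamma$ and only smooth branches, this is $4d+2\gamma-6$. For a smooth surface of degree $d$, Corollary \ref{cor-smooth} gives
\[
\VD(X)=11d-4\deg c_1+\deg c_2-7=3d+\chi(X)+4\gamma-11,
\]
where $\gamma$ is the genus of a general quadric section. For the cone over a smooth curve of degree $d$ and genus $\gamma$, Corollary \ref{cor-cone} gives $6d+4\gamma-9$. These are the formulas of \cite[Section 6]{CRSW}. The first new smooth case is that of a threefold with $\kappa=0$, where
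\[
\VD(X)=26d-11\deg c_1+4\deg c_2-\deg c_3-10 .
\]
For generic cubic hypersurfaces with $n=4,5,6,7$, the Voronoi degrees are $56$, $125$, $266$, $551$. For generic cubic cones they are $34$, $79$, $172$, $361$.
\end{ex}

\begin{ex}[A developable surface]
Let $X\subset\pp^3$ be the tangent surface of a twisted cubic. It is singular along a curve that meets every contact line $L$. We have $\kappa=r=1$ and $(\delta_0,\delta_1,\delta_2)=(0,3,4)$, so in general position
\[
\VD(X)=2\cdot7-3-2=9 .
\]
This can be checked by elimination. The surface is the envelope of planes $\{P_s=0\}$, where $P_s$ is cubic in $s$. Let $p_s$ be the gradient of $P_s$, let $y$ lie on the ruling $s=0$, and let $\nu$ be a unit normal at $y$. The sphere through $y$ with center $y+t\nu$ touches $\{P_s=0\}$ when
\[
\big(P_s(y)+t\langle p_s,\nu\rangle\big)^2-t^2q(p_s)=0 .
\]
The left side is divisible by $s^2$, and the quotient has degree $4$ in $s$ and degree $2$ in $t$. Its discriminant with respect to $s$ has degree $12$ in $t$, and vanishes to order $3$ at $t=0$. This leaves nine roots.
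\end{ex}

\begin{ex}[Weighted low-rank approximation]
Consider the cone of $s\times t$ matrices of rank at most $k$, where $1\leq k<s\leq t$, and let $Y$ be its projectivization. The dual cone consists of the matrices of rank at most $s-k$, so $r=2k(s-k)$. Choosing a general inner product on matrices is the same as putting $Y$ in general position. For such an inner product, Corollary \ref{cor-cone} gives
\[
\VD(C(Y))=2\GED(Y)-6k(s-k)-2 .
\]
For $3\times3$ matrices of rank one, $\GED(Y)=39$ by \cite[Example 7.11]{DHOST}, so the Voronoi degree is $64$. By duality, it is also $64$ for the singular hypersurface of $3\times 3$ matrices of rank at most two. In contrast, the Voronoi cells for the Frobenius inner product are spectral norm balls \cite{CRSW}, whose boundaries have degree $2(s-k)$.
\end{ex}

\end{document}
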